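# A short proof of the Baladi–Smania theorem on the frozen fractional susceptibility function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baladi and Smania described the poles of the frozen susceptibility function of order 1/2 at mixing Misiurewicz–Thurston parameters of the quadratic family. We give a short, self-contained proof. Its core consists of two elementary integrals, one change of variable and one telescoping sum. The computation corrects some coefficients in the printed statement, and shows that the whole residue at $z=1$ is a multiple of the half-transversality sum. We also prove that this sum never vanishes at Misiurewicz–Thurston parameters in $(1,2)$. So at every mixing such parameter, the pole is present for generic observables.

## 1. Statement and background

### Setting

Fix $t\in(1,2)$ and put $f(x)=t-x^2$ and $c_k=f^k(0)$. Let $-\beta$ be the negative fixed point and $I=[-\beta,\beta]$. Then $-\beta<-t<c_2<0<c_1=t<\beta$, and $f$ preserves both $I$ and the *core* $[c_2,c_1]$.

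The parameter is *Misiurewicz–Thurston* (MT) if $c_{L+P}=c_L$ and $|(f^P)'(c_L)|>1$ for some $L,P\ge1$, which we take minimal. Then $c_k\neq0$ for $k\ge1$, and hence $L\ge2$. The parameter is *mixing* if $f$ is topologically mixing on the core. Write
$$\sigma=\operatorname{sgn}(f^P)'(c_L),\qquad \lambda=|(f^P)'(c_L)|^{1/P},$$
$$s_k=\operatorname{sgn}(f^k)'(c_1),\qquad a_k=s_k\,|(f^k)'(c_1)|^{-1/2}=O(\lambda^{-k/2})\qquad(k\ge0).$$

The transfer operator $\mathcal L=\mathcal L_t$ is $\mathcal Lh(x)=\sum_{f(y)=x}h(y)/|f'(y)|$. At a mixing MT parameter there is a unique invariant probability density $\rho$, and $\rho(0)>0$ (Proposition 3 below).

Fix $\varepsilon>0$ with $t+\varepsilon<\beta$, so that the perturbed densities below are supported in $I$, as required in [BS]. Let $\bar\tau$ be the point of $[-\varepsilon,\varepsilon]$ nearest to $\tau$. The two-sided Marchaud half-derivative of $\tau\mapsto\mathcal L_{t+\bar\tau}\rho$ at $0$ is the distribution
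$$\nu(g)=\frac1{4\sqrt\pi}\int_{\mathbb R}\frac{\operatorname{sgn}\tau}{|\tau|^{3/2}}\Big(\int g\,(\mathcal L_{t+\bar\tau}\rho-\rho)\,dx\Big)d\tau,\qquad g\in C^1(I).$$
The *frozen susceptibility function* $\Psi^{\rm fr}_\phi(1/2,z)$ of [BS, Definition 2.2] is
$$\Psi_\phi(z)=\sum_{n\ge0}z^n\,\nu(\phi\circ f^n).$$
Since $\nu(1)=0$, we lose nothing by assuming $\int\phi\rho\,dx=0$.

We need the following notation:
$$u=-\tfrac{\sqrt\pi}{2}\rho(0),\qquad \mathcal J=\sum_{k\ge0}a_k,\qquad \mathcal U(z)=u\sum_{k\ge0}a_kz^{-k},\qquad \mathcal H_c(g)=\frac1\pi\,{\rm p.v.}\!\int_I\frac{g(x)}{c-x}\,dx .$$
For $\ell\ge2$ define functions on $I$ by
$$r_\ell(x)=\frac1\pi\Big(\frac{\mathbf 1_{x>t}}{x-c_\ell}-\frac{\mathbf 1_{x<t}}{\sqrt{t-x}\,(\sqrt{t-x}+\sqrt{t-c_\ell})}\Big),\qquad \psi_\ell=r_\ell-\rho\int_I r_\ell\,dx,$$
and put $\psi_1=0$. The $\psi_\ell$ have integral zero, and $\psi_{\ell+P}=\psi_\ell$ for $\ell\ge L$. Finally, set
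$$\Sigma_\phi(z)=\sum_{\ell\ge1}\phi(c_\ell)z^{\ell-1},\qquad \Sigma^{\mathcal H}_\phi(z)=\sum_{\ell\ge1}s_{\ell-1}\mathcal H_{c_\ell}(\phi)z^{\ell-1},\qquad \Sigma^\psi(z)=\sum_{\ell\ge1}s_{\ell-1}\psi_\ell\, z^{\ell-1}.$$

### Results

**Theorem 1** (Theorem C of [BS], with corrected coefficients). *Let $t$ be a mixing MT parameter. There is $\kappa<1$ such that, for every $\phi\in C^1(I)$ with $\int\phi\rho\,dx=0$, the series $\Psi_\phi$ converges for $|z|<1$, and*
$$\Psi_\phi(z)=\mathcal U(z)\Big[-\Sigma_\phi(z)+\Sigma_\phi^{\mathcal H}(z)+\sum_{j\ge0}z^j\!\int_I(\phi\circ f^j)\,\Sigma^\psi(z)\,dx\Big]+\mathcal V_\phi(z),\tag{1}$$
*where $\mathcal V_\phi$ is holomorphic in the annulus $\lambda^{-1/2}<|z|<\kappa^{-1}$.*

*This formula continues $\Psi_\phi$ meromorphically to the annulus. The poles there are simple, and satisfy $z^P=1$ or $z^P=\sigma$. If $\sigma=-1$, then*
$$\operatorname*{Res}_{z=1}\Psi_\phi=\frac{u\mathcal J}{P}\sum_{\ell=L}^{L+P-1}\phi(c_\ell).\tag{2}$$
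*If $\sigma=+1$, then*
$$\operatorname*{Res}_{z=1}\Psi_\phi=\frac{u\mathcal J}{P}\Big[\sum_{\ell=L}^{L+P-1}\big(\phi(c_\ell)-s_{\ell-1}\mathcal H_{c_\ell}(\phi)\big)-\int_I\phi\,\psi^*dx\Big],\tag{3}$$
*where $\psi^*=\sum_{j\ge0}\mathcal L^j\sum_{\ell=L}^{L+P-1}s_{\ell-1}\psi_\ell$ lies in $L^1(I)$ and has integral zero.*

*The $\psi_\ell$, extended by zero, lie in the Sobolev space $H^r_q(\mathbb R)$ for $1<q<2$ and $0<r<\frac1q-\frac12$.*

**Theorem 2.** *We have $\mathcal J\ne0$ at every MT parameter $t\in(1,2)$. If $t$ is also mixing, then $\Psi_\phi$ has a pole at $z=1$ for all $\phi$ outside a closed hyperplane of $C^1(I)$.*

The formulas printed in [BS] differ from (1) and (3) in a sign and in the coefficient of the Hilbert-transform terms. They cannot hold as printed. Section 5 lists the differences and shows that the corrections are forced. The hypotheses, the annulus and the regularity assertions of Theorem C are all retained.

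### Previous work

Theorem 1 is due to Baladi and Smania [BS], and I know of no other proof. Their proof uses Ruelle's expansion of $\rho$ to second order [R] and the Keller–Nowicki theorem on decay of correlations [KN]. Sedro [S1, S2] treats orders below $1/2$, where there is no pole.

The inequality $\mathcal J>0$ is Conjecture B(i) of [BS], where it is supported numerically. Theorem 2 proves the non-vanishing, which is what the application needs. It does not determine the sign.

### What is new

The proof is simpler in four ways.

1. **No fractional calculus.** With the cut-off $\varepsilon$ kept in place, $\nu$ is the derivative of a convolution. The kernel is a sum of two spikes of the same form as those of $\rho$. Two elementary integrals then replace Sections 3 and 4, Appendix A, Proposition 2.5 and Lemma 5.2 of [BS].
2. **One resummation.** The Dirac mass and the pole at $c_\ell$ form a single functional, which $f$ carries to the next one. One telescoping sum replaces three resummations and a matrix decomposition.
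3. **Weaker inputs.** We need only the leading singularities of $\rho$, and mixing only for indicators of intervals. No Sobolev estimates or mollification enter the derivation of (1).
4. **No deep citations.** These weaker inputs follow quickly from Montel's theorem and the spectral theory of compact operators. So [R] and [KN] are not used.

Several ideas are borrowed, and are reproved here. That the half-derivative of a spike is a Dirac mass plus a pole, and that $f$ transports poles, are ideas of [BS], who credit Abel and Tsujii. The last rearrangement in Section 2 is as in [BMS]. Section 3 adapts the singular change of variable of Jiang and Ruelle [JR]. Section 4 is in the spirit of the 2-adic transversality arguments of Gleason and Epstein (see [E]).

## 2. Proof of Theorem 1

Define the *spikes* and the kernel
$$S_\pm(x)=|x|^{-1/2}\,\mathbf 1_{0<\pm x<\varepsilon},\qquad K=S_++S_- .$$
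The only dynamical input is the following weak form of known results [KN, R]. It is proved in Section 3.

**Proposition 3.** *At a mixing MT parameter there is a unique invariant probability density $\rho$ on $I$. It is supported in the core, and is continuous and positive at $0$. Moreover:*

*(a) There are $C$ and $\kappa<1$ such that $\|\mathcal L^n\mathbf 1_A-|A|\rho\|_1\le C\kappa^{2n}$ for all intervals $A\subset I$ and all $n\ge0$.*

*(b) We have $\rho=\rho(0)\sum_{k\ge0}|a_k|\,S_{-s_k}(\cdot-c_{k+1})+\rho_{\rm reg}$, where $\rho_{\rm reg}$ has compact support and bounded variation.*

The sum in (b) contains only finitely many distinct spikes.

Call $h\in L^1(\mathbb R)$ *tame* if $\|\mathcal L^n(\mathbf 1_Ih)-\rho\int_Ih\|_1=O(\kappa^n)$. Tame functions form a vector space. Since $\int\phi\rho=0$, each of them satisfies
$$\int_I(\phi\circ f^n)\,h\,dx=O(\kappa^n).\tag{4}$$

Suppose that $h\ge0$ and that each set $\{h>y\}$ is, up to a null set, an interval of length at most $My^{-2}$. Writing $h=\int_0^\infty\mathbf 1_{h>y}\,dy$ and using (a), we get
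$$\Big\|\mathcal L^n(\mathbf 1_Ih)-\rho\int_Ih\Big\|_1\le\int_0^\infty\min(C\kappa^{2n},2My^{-2})\,dy=\sqrt{8CM}\;\kappa^n .$$
This gives two kinds of tame functions.

* **(T1)** Compactly supported functions with finitely many monotone pieces and at worst inverse square root singularities. To see this, split them into monotone pieces of constant sign. The $r_\ell$ are of this kind.
* **(T2)** Convolutions $K*\mu$ with a finite signed measure $\mu$. Indeed, the bound holds uniformly for all translates of $K$.

### Step 1. The half-derivative as a convolution

We have $\mathcal L_{t+\tau}\rho(x)=\mathcal L\rho(x-\tau)=\rho(x-\tau)$. So the inner integral in the definition of $\nu(g)$ equals $\int_0^{\bar\tau}F(y)\,dy$, where $F(y)=\int g'(x)\rho(x-y)\,dx$. Since $\int_{|y|}^\infty\tau^{-3/2}d\tau=2|y|^{-1/2}$, Fubini's theorem gives $\nu(g)=\frac1{2\sqrt\pi}\int KF\,dy$. That is, as distributions,
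$$\nu=-\frac1{2\sqrt\pi}\,(K*\rho)' .\tag{5}$$

### Step 2. Two integrals

The primitives $\arcsin(2y/x-1)$ and $2\log(\sqrt y+\sqrt{y+|x|})$ give
$$S_+*S_+(x)=\int_{\max(0,x-\varepsilon)}^{\min(x,\varepsilon)}\frac{dy}{\sqrt{y(x-y)}}=\begin{cases}\pi,&0<x\le\varepsilon,\\ 2\arcsin(2\varepsilon/x-1),&\varepsilon\le x\le2\varepsilon,\end{cases}$$
$$S_+*S_-(x)=\int_0^{\varepsilon-|x|}\frac{dy}{\sqrt{y(y+|x|)}}=-\log|x|+2\log\big(\sqrt\varepsilon+\sqrt{\varepsilon-|x|}\big),\qquad 0<|x|\le\varepsilon .$$
Both functions vanish outside these ranges and are continuous except at $0$. Also, $S_-*S_-$ is the mirror image of $S_+*S_+$.

On differentiating, the jump gives a Dirac mass and $-\log|x|$ gives a principal value. All other terms are of type (T1). Thus, for $c$ in the interior of $I$,
$$\big(K*S_\pm(\cdot-c)\big)'=\pi(\mathcal H_c\pm\delta_c)+\text{a tame function}.\tag{6}$$
Moreover, $(K*\rho_{\rm reg})'=K*d\rho_{\rm reg}$ is tame by (T2). Put
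$$\omega_\ell=s_{\ell-1}\mathcal H_{c_\ell}-\delta_{c_\ell}\qquad(\ell\ge1).$$
Inserting (b) and (6) into (5) gives
$$\nu=u\sum_{k\ge0}a_k\,\omega_{k+1}+h,\qquad h\text{ tame}.\tag{7}$$
The function $h$ is supported in $I$, because all the other terms are.

### Step 3. A change of variable

Let $c=c_\ell$ and $p=c_{\ell+1}$, so that $c=-\operatorname{sgn}f'(c)\sqrt{t-p}$. Use that $f$ is even, and then substitute $x=f(y)$:
$$\pi\mathcal H_c(g\circ f)={\rm p.v.}\!\int_0^\beta g(f(y))\frac{2c\,dy}{c^2-y^2}=\operatorname{sgn}f'(c)\ {\rm p.v.}\!\int_{-\beta}^t g(x)\sqrt{\frac{t-p}{t-x}}\,\frac{dx}{p-x}.$$
The substitution respects the principal value, since it is a smooth diffeomorphism near $y=|c|$. The last kernel, extended by zero to $x>t$, equals $\frac1{p-x}+\pi r_{\ell+1}(x)$ on $I$. Since $s_\ell=s_{\ell-1}\operatorname{sgn}f'(c_\ell)$, we conclude that
$$\omega_\ell(g\circ f)=\omega_{\ell+1}(g)+s_\ell\int_Ig\,r_{\ell+1}\,dx.\tag{8}$$

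### Step 4. Telescoping

Let $\xi_n=\omega_1(\phi\circ f^n)$. Applying (8) $k$ times gives
$$\xi_{n+k}=\omega_{k+1}(\phi\circ f^n)+\sum_{\ell=2}^{k+1}s_{\ell-1}\int_I(\phi\circ f^{\,n+k+1-\ell})\,\psi_\ell\,dx.\tag{9}$$
Here $r_\ell$ has been replaced by $\psi_\ell$, which is allowed because $\int(\phi\circ f^j)\rho=0$. There are finitely many distinct $\psi_\ell$, and they are tame. By (4), the sum in (9) is therefore $O(\kappa^n)$, uniformly in $k$.

Taking $n=0$ in (9) shows that $(\xi_k)$ is bounded, and that $X(z)=\sum_k\xi_kz^k$ is exactly the bracket in (1).

For general $n$, (7) and (9) give
$$\nu(\phi\circ f^n)=u\sum_{k\ge0}a_k\,\xi_{n+k}+b_n,\qquad b_n=O(\kappa^n).$$
So $\Psi_\phi$ has bounded coefficients. For $\lambda^{-1/2}<|z|<1$ we obtain
$$\Psi_\phi(z)=\mathcal U(z)X(z)-u\sum_{k\ge1}a_k\sum_{m<k}\xi_mz^{m-k}+\sum_{n\ge0}b_nz^n .$$
The $k$-th term of the middle series is $O\big(k\lambda^{-k/2}\max(1,|z|^{-k})\big)$, so that series is holomorphic for $|z|>\lambda^{-1/2}$. The last series is holomorphic for $|z|<\kappa^{-1}$. This proves (1).

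### Poles, residues and regularity

For $\ell\ge L$ we have $c_{\ell+P}=c_\ell$ and $s_{\ell-1+P}=\sigma s_{\ell-1}$. Hence $(1-z^P)\Sigma_\phi$, $(1-\sigma z^P)\Sigma_\phi^{\mathcal H}$ and $(1-\sigma z^P)\Sigma^\psi$ are polynomials in $z$, the last with tame coefficients. With (4), this gives the meromorphic continuation and the claim on the poles.

If $\sigma=-1$, only $\Sigma_\phi$ can be singular at $1$. A power series with eventually periodic coefficients has residue at $1$ equal to minus their mean over a period. Since $\mathcal U(1)=u\mathcal J$, formulas (2) and (3) follow. The series for $\psi^*$ converges in $L^1$ by tameness.

Finally, each $\psi_\ell$ is a finite combination of spikes plus a compactly supported function of bounded variation. So $\|\psi_\ell(\cdot+y)-\psi_\ell\|_q=O(|y|^{1/q-1/2})$ for $1<q<2$. The standard inclusion $B^s_{q,\infty}\subset H^r_q$ for $r<s$ gives the last assertion. ∎

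## 3. Proof of Proposition 3

We have $f(x)>x$ on $(-\beta,c_2]$, and $f((c_1,\beta))=(-\beta,c_2)$. So each compact subinterval of $(-\beta,\beta)$ is eventually mapped into the core. If it is nondegenerate, mixing makes all its late images meet both $(c_2,0)$ and $(0,c_1)$. Thus:

**(M)** *For every nondegenerate interval $A\subset I$, the image $f^n(A)$ is a neighbourhood of $0$ for all large $n$.*

Let $E=\{c_k:k\ge1\}\cup\{\pm\beta\}$. This finite set is forward invariant, contains $t$, and does not contain $0$. An *$n$-cylinder* is a component $Z$ of $I\setminus f^{-n}(E)$. There are $O(2^n)$ of them. Each lies in a component $J'$ of $I\setminus E$, and $f^n$ maps it diffeomorphically onto a component $J$.

The maximal length of an $n$-cylinder tends to $0$. Otherwise all iterates of $f$ would be injective on some interval, contrary to (M).

### Inverse branches contract

Parametrise each component $J=(a,b)$ of $I\setminus E$ by
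$$x_J(\theta)=a+(b-a)\sin^2\theta,\qquad\theta\in T=[0,\pi/2].$$
Let $T_\eta$ be the complex $\eta$-neighbourhood of $T$. Choose $\eta$ so small that, on $T_{2\eta}$, each $x_J$ takes values in $E$ only at $0$ and $\pi/2$. At those points it has multiplicity two. For a cylinder $Z$ as above, put
$$y_Z=(f^n|_Z)^{-1}\circ x_J,\qquad G_Z=x_{J'}^{-1}\circ y_Z:T\to T .$$

Suppose that $y$ is holomorphic on $T_{2\eta}$ with $f^j\circ y=x_J$, and let $p\in E$. Every zero of $y-p$ is double, because $f^j(p)\in E$ and $(f^j)'(p)\ne0$. So $y-p$ has a holomorphic square root. We use this twice.

* Take $p=t$. The preimages $\pm\sqrt{t-y}$ of $y$ are then holomorphic. By induction, every $y_Z$ extends to $T_{2\eta}$. The $y_Z$ are uniformly bounded, since $\sqrt{2+R}\le R$ for $R\ge2$.
* Take for $p$ the endpoints of $J'=(a',b')$. Then $\sin G_Z=\sqrt{(y_Z-a')/(b'-a')}$ and $\cos G_Z=\sqrt{(b'-y_Z)/(b'-a')}$ extend, with uniform bounds. Hence so do $e^{\pm iG_Z}$. Therefore $G_Z$ extends to $T_{2\eta}$, with uniformly bounded imaginary part.

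Since $G_Z(T)\subset T$, the $G_Z$ form a normal family. The cylinders shrink, so every limit as $n\to\infty$ is constant. Hence there is $N$ such that $|G_Z'|\le\frac12$ on $T_\eta$ for all $N$-cylinders. For these cylinders, $G_Z(T_\eta)\subset T_{\eta/2}$. Composing such maps shows that $m$-cylinders have length $O(2^{-m/N})$.

### A spectral gap

Let $\mathcal B$ be the space of functions $h$ on $I\setminus E$ for which each $h_J=(h\circ x_J)\,x_J'$ extends to a bounded holomorphic function on $T_\eta$. With the norm $\max_J\sup|h_J|$, it is a Banach space. It contains the constants and embeds continuously in $L^1(I)$. We have
$$(\mathcal L^Nh)_J=\sum_{Z:\,f^N(Z)=J}\pm\,(h_{J'}\circ G_Z)\,G_Z' ,$$
where the sum is over $N$-cylinders. By Montel's theorem, $\mathcal L^N$ is compact on $\mathcal B$.

Let $h\in\mathcal B$ be nonzero with $\int h=0$. Its argument is not constant, so there are two intervals on which $h/|h|$ takes values in disjoint arcs. By (M), for large $n$ all points near $0$ have $f^n$-preimages in both intervals. At these points $|\mathcal L^nh|<\mathcal L^n|h|$, and so $\|\mathcal L^nh\|_1<\|h\|_1$.

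Thus the compact operator $\mathcal L^N$ has no eigenvalue of modulus at least $1$ on the invariant hyperplane $\int h=0$. Its spectral radius there is less than some $\gamma<1$. Applying this to $\mathcal L^N1-1$ shows that $\mathcal L^{kN}1/|I|$ converges in $\mathcal B$ to a probability density $\rho=\mathcal L^N\rho$. It follows that
$$\Big\|\mathcal L^{kN}h-\rho\int h\Big\|_{\mathcal B}\le C\gamma^k\|h\|_{\mathcal B}\qquad(h\in\mathcal B).\tag{10}$$

### Proof of (a)

For an $m$-cylinder $Z$, the function $\mathcal L^m\mathbf 1_Z$ is supported on $J=f^m(Z)$, and $(\mathcal L^m\mathbf 1_Z)_J=\pm y_Z'$. By Cauchy's estimate, these functions are uniformly bounded in $\mathcal B$.

Up to a set of measure $O(2^{-m/N})$, an interval $A$ is a union of $O(2^m)$ $m$-cylinders. So for $n=m+kN$, (10) gives
$$\|\mathcal L^n\mathbf 1_A-|A|\rho\|_1\le C\,(2^{-m/N}+2^m\gamma^k).$$
Taking $m=\alpha n+O(1)$ with a small fixed $\alpha>0$ proves (a).

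Step functions are dense, so $\mathcal L^nh\to\rho\int h$ for every $h\in L^1(I)$. Hence $\rho$ is the unique invariant probability density, and it is supported in the core. It is continuous off $E$ and positive on some interval. By (M) and $\rho=\mathcal L^n\rho$, we get $\rho(0)>0$.

### Proof of (b)

Extend $\rho$ by zero outside $I$. Since $\rho\in\mathcal B$, it is analytic off $E$. Moreover, for $p\in E$, $s=\pm1$ and small $y>0$,
$$\rho(p+sy)=w(p,s)\,y^{-1/2}+(\text{a function of }\sqrt y\text{ analytic at }0).$$
So $\rho-\sum_{p,s}w(p,s)S_s(\cdot-p)$ has bounded variation. It remains to find the vector $w\in\mathbb R^{E\times\{\pm1\}}$.

Let $\mathbf e_{p,s}$ be the standard basis, and compare leading singularities in $\rho=\mathcal L\rho$. The critical point contributes $\rho(0)(t-x)^{-1/2}$ to the left of $c_1$. A spike at $p\in E$ is moved to $f(p)$ according to
$$W\mathbf e_{p,s}=|f'(p)|^{-1/2}\,\mathbf e_{f(p),\,s\operatorname{sgn}f'(p)}.$$
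All other preimages contribute bounded terms. Thus $w=\rho(0)\mathbf e_{c_1,-1}+Ww$.

Every point of $E$ lands on a repelling cycle, so $W^k\to0$. Therefore
$$w=\rho(0)\sum_{k\ge0}W^k\mathbf e_{c_1,-1}=\rho(0)\sum_{k\ge0}|a_k|\,\mathbf e_{c_{k+1},-s_k}.\qquad∎$$

## 4. Proof of Theorem 2

Let $\mathbb A$ be the ring of algebraic integers. The relation $c_{L+P}=c_L$ is a polynomial equation for $t$ over $\mathbb Z$, with leading coefficient $\pm1$. So $t$ and all the $c_j$ lie in $\mathbb A$. Put
$$e_j=\operatorname{sgn}f'(c_j)\,|f'(c_j)|^{1/2}=\sqrt2\,v_j .$$
Then $v_j^4=c_j^2$, so $v_j\in\mathbb A$. Hence any product of two or more $e_j$ lies in $2\mathbb A$. Since $a_k=1/(e_1\cdots e_k)$, we have
$$\frac{\mathcal J}{a_{k-1}}=\big(1+e_{k-1}+e_{k-1}e_{k-2}+\dots+e_{k-1}\cdots e_1\big)+\frac1{e_k}\Big(1+\frac1{e_{k+1}}+\frac1{e_{k+1}e_{k+2}}+\cdots\Big).\tag{11}$$

Let $m=L-1$ and $n=L+P-1$. The points $c_m$ and $c_n$ are distinct and have the same image, so $c_n=-c_m$. Since $-c_1$ is not in the core, $m\ge2$.

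We have $e_n=-e_m$, and $e_{n+j}=e_{m+j}$ for $j\ge1$. So when we add (11) for $k=m$ and $k=n$, the infinite tails cancel:
$$(a_{m-1}^{-1}+a_{n-1}^{-1})\,\mathcal J\in e_{m-1}+e_{n-1}+2\mathbb A .$$

Suppose that $\mathcal J=0$. Then $v_{m-1}\equiv-v_{n-1}$ modulo $\sqrt2\,\mathbb A$. Squaring gives $v_{m-1}^2\equiv v_{n-1}^2$ modulo $2\mathbb A$. Squaring again gives $c_{m-1}^2\equiv c_{n-1}^2$ modulo $4\mathbb A$. Hence $2c_m=c_m-c_n\in4\mathbb A$, so $c_m/2$ is an algebraic integer.

Each Galois conjugate of $c_m$ lies on the finite critical orbit of a complex polynomial $t'-x^2$. A bounded critical orbit of such a polynomial stays in the disc $|x|\le2$, by the usual escape criterion. Also $0<|c_m|<2$. So the norm of $c_m/2$ is a nonzero integer of modulus less than $1$, which is impossible. Thus $\mathcal J\ne0$.

Now let $t$ be mixing. The residue at $1$ is a continuous linear functional of $\phi\in C^1(I)$, and we must show that it is not zero. Take an even smooth bump function $\chi$ with $\chi(0)=1$. Let $\phi_j$ be $\chi(j(x-c_L))$ minus its $\rho$-mean.

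The subtracted means tend to $0$. The functional $\mathcal H_{c_L}$ vanishes on the bump by symmetry. So every term of the sums and integrals in (2) and (3) tends to $0$, except $\phi_j(c_L)\to1$. The residue therefore tends to $u\mathcal J/P\ne0$. ∎

## 5. Comparison with the printed statement

We refer to the version of [BS] dated March 22, 2022. Its annulus has inner radius $\lambda_c^{-1/2}$ for a Collet–Eckmann constant $\lambda_c\le\lambda$, so ours reaches at least as far inward. There are three corrections and one difference of normalisation.

**Centring.** The proof in [BS] assumes $\int\phi\rho=0$, but the statement omits this. It is needed in the formulas. For $\phi=1$ on $I$ we have $\Psi_\phi=0$, whereas (2) would give the residue $u\mathcal J\ne0$.

**The sign of $\Sigma_\phi$.** The printed decomposition has $+\,\mathcal U\Sigma_\phi$. The printed residue for $\sigma=-1$ is exactly (2). It requires the minus sign, because $\Sigma_\phi$ has residue $-\frac1P\sum_{\ell=L}^{L+P-1}\phi(c_\ell)$ at $1$.

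**The coefficient of the Hilbert terms.** In these terms, [BS] has $s_\ell$ in place of $s_{\ell-1}$, and $\mathcal U^+(z)=u\sum|a_k|z^{-k}$ in place of $\mathcal U$. For $\sigma=1$, the printed residue then contains $\mathcal H_{c_L}(\phi)$ with a coefficient of modulus $|u|\sum|a_k|/P$. By (3), the true modulus is $|u\mathcal J|/P$. This is strictly smaller, because $a_1<0<a_0$.

The discrepancy cannot be absorbed in the other terms. On functions supported near $c_L$, after centring, those terms are bounded by the supremum norm, while $\mathcal H_{c_L}$ is not.

The factor $\mathcal U^+$ comes from [BS, Lemma 4.4], where reflecting a spike reverses the sign of both the Dirac mass and the pole. That would make the half-derivative of $|x|^{-1/2}$ vanish. By (6), only the Dirac mass changes sign.

**Normalisation.** The series $\Sigma^{\tilde\psi}$ of [BS] is our $\Sigma^\psi$, with $\tilde\psi(\ell)=\operatorname{sgn}f'(c_\ell)\,\psi_\ell$. In Theorem C, the term containing it is printed without a prefactor and without $z^j$. Both factors appear in the proof and in Conjecture A+ of [BS].

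The form without them also follows from (1). By discrete Fourier inversion, the residues $R_\zeta$ of $\Sigma^\psi$ at the roots of $\zeta^P=\sigma$ can be prescribed freely by choosing $\psi_L,\dots,\psi_{L+P-1}$. Replace each $R_\zeta$ by
$$\mathcal U(\zeta)\,(1-\mathcal L)\sum_{j\ge0}\zeta^j\mathcal L^jR_\zeta .$$
The term without the two factors then has the same polar parts as ours, and the difference goes into $\mathcal V_\phi$.

To check regularity, decrease $\eta$, keeping $N$, so that $\mathcal L^j\psi_\ell\in\mathcal B$ for all $\ell$ and all $j<N$. By (10), the new functions lie in $\mathcal B$ and have integral zero. They are therefore again spikes plus functions of bounded variation, and they lie in the same spaces $H^r_q$.
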